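\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Lat}{L}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Gaps and Koszulness of segmental fibrations: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice segmental fibrations were used by Beck, Delgado, Gubeladze, and Micha{\l}ek to produce both very ample polytopes that are far from normal and large families of Koszul polytopes.

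We give a short proof of their main structural result, that a regular unimodular flag triangulation of the base, compatible with the faces upstairs, yields such a triangulation of the whole polytope. One term order and an exchange between two lattice points replace the construction of a subdivision and the verification of its three properties. We also derive their formula for gap vectors by a direct count.
\end{abstract}

\maketitle

\section{Introduction}

Among lattice polytopes, very ampleness asks for little and a regular unimodular flag triangulation asks for a great deal. The former allows finitely many lattice points in the dilates of the polytope to be indecomposable. The latter allows none, and makes the polytopal algebra Koszul.

Beck, Delgado, Gubeladze, and Micha{\l}ek \cite{BDGM} found both kinds of behavior among polytopes fibered in lattice segments. They computed the gaps of a family of very ample $3$-polytopes (Theorem \ref{gaps} below), and showed that regular unimodular flag triangulations lift from the base of a compatible fibration (Theorem \ref{main}).

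The proof of the lifting theorem sketched in \cite{BDGM} follows Dais, Haase, and Ziegler \cite{DHZ}. The standard account is now that of Haase, Paffenholz, Piechnik, and Santos \cite[Theorems 2.8 and 2.10]{HPPS}, recently applied in \cite{CP}. One pulls the triangulation back to a subdivision, refines it using all lattice points, and establishes regularity, unimodularity, and flagness by separate arguments. Sturmfels' correspondence then supplies a quadratic Gr\"obner basis, and with it the Koszul property.

We obtain the Gr\"obner basis first, by moving two lattice points at a time. The Koszul property is then immediate, and the same correspondence, read in the other direction, delivers the three properties of the triangulation together. No pull-back subdivision, pulling refinement, or perturbation of heights occurs in the argument. Treating the base and the fibers by separate moves is an idea from the work of Sullivant \cite{Sul}, Shibuta \cite{Shi}, and Rauh--Sullivant \cite{RS} on lifting Gr\"obner bases. Our move in the fibers is the classical quadratic relation of a rational normal scroll (see, e.g., \cite[Section 2]{KPU}).

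For the gap vectors our contribution is smaller. The idea of counting the spaces between consecutive intervals is due to Laso\'n and Micha{\l}ek \cite[Section 3]{LM}. We carry it out in coordinates, so that it needs no auxiliary results.

Section \ref{background} fixes terminology. Sections \ref{gapsection} and \ref{koszulsection} contain the two proofs and are independent of each other.

\section{Polytopal algebras and segmental fibrations}\label{background}

\subsection{Gaps and very ample polytopes}

For a lattice polytope $\cP\subset\RR^n$, let $\Lat(\cP)$ be the group generated by the differences of its lattice points. Suppose $\Lat(\cP)=\ZZ^n$. A \textbf{gap} of height $k\ge1$ is a lattice point of $k\cP$ that is not a sum of $k$ lattice points of $\cP$, and $\gv_k(\cP)$ is the number of these. The polytope is \textbf{integrally closed} if it has no gaps and \textbf{very ample} if it has finitely many. In the latter case $\gamma(\cP)$ denotes the largest height of a gap, or $0$ if there is none.

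\subsection{Toric ideals and Koszul polytopes}\label{toric}

Let $\KK$ be a field and $\cA=\cP\cap\ZZ^n$. The \textbf{toric ideal} $I_\cP\subset\KK[X_\bp:\bp\in\cA]$ is the kernel of the map sending $X_\bp$ to the Laurent monomial with exponent $(\bp,1)$. We call $\cP$ \textbf{Koszul} if the quotient by $I_\cP$ is a Koszul algebra for every $\KK$. It suffices that some initial ideal of $I_\cP$ be generated by quadratic monomials \cite{Priddy,BHV}.

Fix a term order $\prec$. A monomial $M=X_{\bp_1}\cdots X_{\bp_k}$ belongs to $\init_\prec(I_\cP)$ if and only if there is a monomial $M'=X_{\bp'_1}\cdots X_{\bp'_k}$ with
\begin{equation}\label{smaller}
M'\prec M\qquad\text{and}\qquad \bp'_1+\dots+\bp'_k=\bp_1+\dots+\bp_k .
\end{equation}
Indeed, \eqref{smaller} gives $M-M'\in I_\cP$. Conversely, the image of the leading monomial of an element of $I_\cP$ must cancel against that of a smaller monomial. If $M$ is a minimal generator of $\init_\prec(I_\cP)$, then $M$ and $M'$ are coprime, since a common variable could be removed from \eqref{smaller}.

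\subsection{Segmental fibrations}

\begin{definition}\label{fibration}
Let $f:\RR^{d+1}\to\RR^d$ forget the last coordinate. Let $\cP\subset\RR^{d+1}$ be a full-dimensional lattice polytope, put $\cQ=f(\cP)$, and write
\[
\cP=\{(\bx,t)\ :\ \bx\in\cQ,\ \alpha(\bx)\le t\le\beta(\bx)\}.
\]
Then $f:\cP\to\cQ$ is a \textbf{lattice segmental fibration} if $\alpha$ and $\beta$ take integer values on $\cQ\cap\ZZ^d$.
\end{definition}

This is the form in which the lifting theorem is proved in \cite{BDGM}. Definition 3.1 there is phrased for an affine map that sends lattice points to lattice points and whose fibers over lattice points are lattice segments or lattice points, not all of them points. It is used with two implicit conventions: $\dim\cP=\dim\cQ+1$, and $\Lat(\cP)$, $\Lat(\cQ)$ are the lattices of reference. Under these conventions $\Lat(\cP)\to\Lat(\cQ)$ is onto, with kernel $\ZZ$, and a splitting gives the coordinates of Definition \ref{fibration}.

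Theorem \ref{main} is false without either convention, even over a unimodular triangle $\conv(\bv_1,\bv_2,\bv_3)$. For the first, take $\bu_1=(1,0)$, $\bu_2=(0,1)$, $\bu_3=(-1,-1)$. The convex hull of the segments $\{\bv_i\}\times[0,\bu_i]$ in $\RR^4$ is not Koszul, because its toric ideal is generated by one cubic. For the second, the tetrahedron $\conv(0,\be_1,\be_2,(1,1,2))$ maps to the triangle by collapsing an edge, and it is not integrally closed in $\ZZ^3$.

\section{Gap vectors of very ample 3-polytopes}\label{gapsection}

Let $\cP_m\subset\RR^3$ be the convex hull of the four vertical segments
\[
(0,0,[0,1]),\qquad(1,0,[0,1]),\qquad(0,1,[0,1]),\qquad(1,1,[m,m+1]).
\]
It is fibered over the unit square. Its lattice points are the eight endpoints, and $\Lat(\cP_m)=\ZZ^3$.

\begin{theorem}[{\cite[Theorem 3.3]{BDGM}}]\label{gaps}
For $m\ge3$ and $k\ge1$,
\[
\gv_k(\cP_m)=\binom{k+1}{3}\max(m-k-1,0).
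\]
Thus $\cP_m$ is very ample, and $\gamma(\cP_m)=m-2$ for $m\ge4$. The sequence $\gv_k(\cP_m)$ weakly increases up to $k=\lceil(3m-5)/4\rceil$ and weakly decreases afterwards.
\end{theorem}

The value $m=3$, allowed in \cite{BDGM}, must be left out of the statement about $\gamma$, since the formula shows that $\cP_3$ has no gaps.

\begin{proof}
A point $(x,y,z)$ of $k\cP_m$ is a nonnegative combination, of total weight $k$, of one point from each segment. If $s$ is the weight of the last segment, the four weights are
\begin{equation}\label{weights}
k-x-y+s,\qquad x-s,\qquad y-s,\qquad s .
\end{equation}
So $(x,y,z)\in k\cP_m$ if and only if some real $s$ makes these numbers nonnegative and satisfies $ms\le z\le ms+k$. A lattice point is a sum of $k$ lattice points of $\cP_m$ if and only if $s$ can be taken to be an integer: in that case use \eqref{weights} as multiplicities, and choose the upper endpoint in $z-ms$ of the $k$ summands.

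For fixed integers $x,y$, the numbers \eqref{weights} are nonnegative for $s$ in a possibly empty interval $J$ with integer endpoints. The gaps over $(x,y)$ are therefore the integers $z$ with
\[
ms+k<z<m(s+1),\qquad\text{where } s,\,s+1\in J\cap\ZZ .
\]
Each such triple $(x,y,s)$ accounts for $\max(m-k-1,0)$ gaps, and no gap is counted twice. The condition $s,s+1\in J$ says that
\[
k-x-y+s,\qquad x-s-1,\qquad y-s-1,\qquad s
\]
are nonnegative. This identifies the triples with the quadruples of nonnegative integers of sum $k-2$, of which there are $\binom{k+1}{3}$. The formula follows, and for $1\le k\le m-2$ it gives
\[
\gv_{k+1}(\cP_m)-\gv_k(\cP_m)=\tfrac16\,k(k+1)(3m-5-4k).\qedhere
\]
\end{proof}

\section{Koszul fibrations from a term order}\label{koszulsection}

A lattice triangulation $\Delta$ of a $d$-polytope $\cQ\subset\RR^d$ is \textbf{unimodular} if the vertices of each $d$-simplex form an affine basis of $\ZZ^d$. Every lattice point of $\cQ$ is then a vertex of $\Delta$, and $\cQ$ is integrally closed. The triangulation is \textbf{flag} if its minimal non-faces have two elements. It is \textbf{regular} if its $d$-simplices are the maximal domains of linearity of a convex function $h:\cQ\to\RR$.

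In the regular case, let $\bx_1,\dots,\bx_k\in\cQ$ have barycenter $\bc$, and let $\sigma$ be any $d$-simplex of $\Delta$ containing $\bc$. The affine function that agrees with $h$ on $\sigma$ is strictly below $h$ on the rest of $\cQ$. Hence
\begin{equation}\label{jensen}
\sum_{i=1}^k h(\bx_i)\ge k\,h(\bc),\quad\text{with equality if and only if all }\bx_i\in\sigma .
\end{equation}

We use the following textbook fact about arbitrary lattice polytopes.

\begin{theorem}[Sturmfels {\cite[Proposition 1.11, Theorem 8.3, Corollary 8.9]{Stu}}]\label{sturmfels}
Let $\cP\subset\RR^n$ be a lattice polytope with $\Lat(\cP)=\ZZ^n$. If $\init_\prec(I_\cP)$ is generated by square-free monomials for some term order $\prec$, then the supports of its minimal generators are the minimal non-faces of a regular unimodular triangulation of $\cP$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.2]{BDGM}}]\label{main}
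Let $\Delta$ be a regular unimodular flag triangulation of the base of a lattice segmental fibration $f:\cP\to\cQ$. Suppose that each face of $\cP$ is mapped onto a union of simplices of $\Delta$. Then $\cP$ admits a regular unimodular flag triangulation, is integrally closed, and is Koszul.
\end{theorem}

\begin{example}
If $\alpha$ and $\beta$ are affine, faces of $\cP$ map onto faces of $\cQ$, so the hypothesis on faces holds for every $\Delta$. Repeating this step, starting from a point, covers the Nakajima polytopes of \cite{DHZ}.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
First, $\alpha$ and $\beta$ are affine on every $d$-simplex $\sigma\in\Delta$. Indeed, for $\bc$ interior to $\sigma$, the point $(\bc,\alpha(\bc))$ lies on a lower facet $F$ of $\cP$. The function $\alpha$ is affine on $f(F)$, and $f(F)\supset\sigma$ by hypothesis. The same applies to $\beta$.

Put $\be=(0,\dots,0,1)$ and $\cA=\cP\cap\ZZ^{d+1}$. The fiber over some vertex of $\sigma$ has positive length, as $\cP$ is full-dimensional. So $\Lat(\cP)$ contains $\be$. It also maps onto $\ZZ^d$, because $\sigma$ is unimodular. Thus $\Lat(\cP)=\ZZ^{d+1}$.

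Choose a total order $<$ on $\cA$ that increases upwards along each fiber, and a convex function $h$ for $\Delta$. Define $\prec$ by comparing monomials first by degree, then by the \textbf{weight} $\sum_i h(f(\bp_i))$ of $X_{\bp_1}\cdots X_{\bp_k}$, and then lexicographically: the larger monomial has the higher exponent at the $<$-largest point where the exponents differ.

Let $M$ be a minimal generator of $\init_\prec(I_\cP)$, and take $M'$ as in \eqref{smaller}. Write $\bp_i=(\bx_i,t_i)$ and $\bp'_i=(\bx'_i,t'_i)$. We find a square-free quadratic divisor of $M$ in $\init_\prec(I_\cP)$. By Theorem \ref{sturmfels} and Section \ref{toric}, this proves the theorem.

\medskip\noindent\emph{Case 1: no simplex of $\Delta$ contains all the $\bx_i$.}
Since $\Delta$ is flag, two of them, say $\bx_1$ and $\bx_2$, lie in no common simplex. Let $\sigma$ be a $d$-simplex of $\Delta$ containing their midpoint $\bc$. By unimodularity, $\bx_1+\bx_2=\by_1+\by_2$ for vertices $\by_1,\by_2$ of $\sigma$, possibly equal. The midpoint of $\bp_1$ and $\bp_2$ lies in $\cP$, so
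\[
\alpha(\by_1)+\alpha(\by_2)=2\alpha(\bc)\le t_1+t_2\le2\beta(\bc)=\beta(\by_1)+\beta(\by_2).
\]
Hence $t_1+t_2=u_1+u_2$ with integers $u_i\in[\alpha(\by_i),\beta(\by_i)]$. The points $\bq_i=(\by_i,u_i)\in\cA$ satisfy $\bq_1+\bq_2=\bp_1+\bp_2$, and by \eqref{jensen} the weight of $X_{\bq_1}X_{\bq_2}$ is smaller than that of $X_{\bp_1}X_{\bp_2}$. So $X_{\bp_1}X_{\bp_2}$ is the required divisor.

\medskip\noindent\emph{Case 2: all the $\bx_i$ lie in a $d$-simplex $\sigma\in\Delta$.}
The $\bx'_i$ have the same barycenter as the $\bx_i$, and the weight of $M'$ is at most that of $M$. By \eqref{jensen}, the weights are equal and all $\bx'_i$ lie in $\sigma$. The lattice points of $\sigma$ are affinely independent, so after renumbering $\bx'_i=\bx_i$ for all $i$.

Now $M'\prec M$ is decided lexicographically, and $M,M'$ are coprime. Thus one point of $M$, say $\bp_1$, exceeds every $\bp'_i$. In particular $t'_1<t_1$. Since $\sum t_i=\sum t'_i$, we have $t_j<t'_j$ for some $j$. Therefore $\bp_1-\be$ and $\bp_j+\be$ belong to $\cA$, and
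\[
\bp_1-\be<\bp_1,\qquad \bp_j<\bp_j+\be\le\bp'_j<\bp_1 .
\]
The monomial $X_{\bp_1-\be}X_{\bp_j+\be}$ has the same weight as $X_{\bp_1}X_{\bp_j}$ and is lexicographically smaller. As $\bp_j\ne\bp_1$, the required divisor is $X_{\bp_1}X_{\bp_j}$.
\end{proof}

The proof also identifies the triangulation. Two lattice points $\bq<\bp$ of $\cP$ fail to span an edge exactly when $f(\bp)$ and $f(\bq)$ lie in no common simplex of $\Delta$, or when $\bp-\be,\ \bq+\be\in\cP$ and $\bq+\be<\bp$.

Flagness of $\Delta$ entered only through the choice of a pair in Case 1. If the minimal non-faces of $\Delta$ have at most $r\ge2$ elements, the same computation applies to a minimal non-face and its barycenter. It gives a regular unimodular triangulation of $\cP$ with the same bound $r$.

\end{document}
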